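\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\cut}[1]{\left\langle #1\right\rangle}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[The Optimal Retraction Constant]{The Optimal Retraction Constant for Spaces of Continuous Functions}
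\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the least Lipschitz constant of a retraction of the unit ball onto the unit sphere in the real Banach spaces $c_0$, $c$ and $C[0,1]$, and more generally in $C_0(L)$ for every locally compact Hausdorff space $L$ which is not Stonean. This constant is $\frac{5+\sqrt{17}}{2}$, and it is attained. To our knowledge, this is the first solution of the optimal retraction problem for any infinite dimensional Banach space. For the remaining infinite dimensional spaces $C_0(L)$, which include $\ell^\infty$ and $L^\infty[0,1]$, we prove that the constant is strictly larger, and lies between $3+\sqrt5$ and $3+\sqrt6$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Brouwer's theorem forbids any continuous retraction of the closed unit ball of a finite dimensional normed space onto its unit sphere. Ulam asked, in Problem 36 of the Scottish Book \cite{Scottish}, whether such a retraction exists in Hilbert space, and Kakutani \cite{Kakutani43} constructed one. Nowak \cite{Nowak79} later showed that the retraction can be chosen Lipschitz, and Benyamini and Sternfeld \cite{BS83} proved the same in every infinite dimensional normed space. Each infinite dimensional Banach space $X$ therefore carries a finite invariant, its \emph{optimal retraction constant}:
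\begin{equation*}
k_0(X)=\inf\left\{k \,\middle\vert\, \text{there is a $k$-Lipschitz retraction of $B_X$ onto $S_X$}\right\}\text{,}
\end{equation*}
where $B_X$ is the closed unit ball, $S_X$ is the unit sphere, and a retraction is a map from $B_X$ to $S_X$ which fixes each point of $S_X$. The \emph{optimal retraction problem}, presented in the monograph of Goebel and Kirk \cite{GK90}, asks for the value of $k_0(X)$. As far as we know, this value has not been found for a single space. We compute it here for all real spaces $C_0(L)$ other than the $1$-injective ones.

We recall the best earlier estimates known to us. One always has $k_0(X)\geq 3$ \cite{GK90}. For a Hilbert space, the constant lies between $4.58$ and $28.99$ \cite{CP17,BCF03}. For $\ell^1$, it is at least $4$ by a result of Bolibok, and at most $8$ by a theorem of Annoni and Casini \cite{AC07}. The work closest to ours concerns the supremum norm. For the continuous functions on $[0,1]$ which vanish at $0$, Goebel, Marino, Muglia and Volpe \cite{GMMV07} obtained the upper bound $7$, which Piasecki \cite{Piasecki09} lowered to $2(2+\sqrt2)\approx 6.83$. For $C[0,1]$, Goebel's bound $4(1+\sqrt2)^2\approx 23.31$ \cite{Goebel01} was lowered to $4(2+\sqrt3)\approx 14.93$ by Piasecki \cite{Piasecki11}, who also established the bound $4(1+\sqrt2)^2$ for $c_0$ and $c$. Casini and Piasecki \cite{CP17} proved that $k_0(\ell^\infty)\leq 12+2\sqrt{30}\approx 22.95$.

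A common way to build a retraction is to produce a map which fixes the sphere and stays away from the origin, and then to divide it by its norm. The division enlarges the Lipschitz constant. For the supremum norm it can be avoided, since a function with values in $[-1,1]$ lies on the unit sphere as soon as it equals $1$ or $-1$ at one point. We call such a point, together with the sign, a peak. A single linear inequality, which involves the norm of $x$ and the value of $x$ at the peak, tells us which peaks the image of $x$ may have. We prove that this inequality is both necessary and sufficient, so that our upper and lower estimates bear on the same quantity.

Recall that a space is Stonean when it is compact, Hausdorff and extremally disconnected. With $L$ an infinite locally compact Hausdorff space, our results are the following:
\begin{enumerate}
\item every retraction of the unit ball of $C_0(L)$ onto its unit sphere has Lipschitz constant at least $\frac{5+\sqrt{17}}{2}\approx 4.5616$,
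\item if $L$ is not Stonean, then there is a retraction with exactly this constant, and in particular:
\begin{equation*}
k_0(c_0)=k_0(c)=k_0(C[0,1])=k_0(\ell^\infty/c_0)=\frac{5+\sqrt{17}}{2}\text{,}
\end{equation*}
\item if $L$ is Stonean, then $5.236\approx 3+\sqrt5\leq k_0(C(L))\leq 3+\sqrt6\approx 5.449$.
\end{enumerate}
Thus $k_0$ detects $1$-injectivity among the spaces $C_0(L)$, and it is not an isomorphic invariant. We do not determine the exact constant in the Stonean case. All our spaces are real.

Several of our tools have precedents. Applying the contraction principle to a negative multiple of a retraction is the classical way to prove that $k_0\geq 3$ \cite{GK90}; we apply it a second time, after prescribing the solution at a peak of the first. Shifts with a constant first entry go back to Kakutani \cite{Kakutani43}, and their truncated versions are standard in the minimal displacement problem of Goebel \cite{Goebel73,GK90}. Pointwise truncations are used to build retractions in \cite{Goebel01,GMMV07,Piasecki09,Piasecki11}. The barriers at which we truncate are of the kind found in McShane's extension theorem \cite{McShane34}. Last, our maximality argument for Stonean spaces is a variant of the fixed point arguments of Sine \cite{Sine79} and Soardi \cite{Soardi79}.

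We first restate the retraction problem in terms of peaks. The next section constructs the nonexpansive maps on which our retractions are built, and is where the topology of $L$ enters. We then prove the lower bound and the main theorem. Stonean spaces are treated afterward, and a final section compares the constants of various classical spaces.

\section{Retractions and Peaks}

\subsection{Truncations}

Throughout, $L$ is a nonempty locally compact Hausdorff space, and $X=C_0(L)$ is the space of real valued continuous functions on $L$ which vanish at infinity, with the supremum norm. We write $\N=\{0,1,2,\ldots\}$. A map is \emph{nonexpansive} when it is $1$-Lipschitz.

\begin{notation}
For $k>0$, we set $X[k]=\{x\in X : \|x\|\leq k\}$. We also set:
\begin{equation*}
\kappa=\frac{5+\sqrt{17}}{2}\text{,}
\end{equation*}
which is the larger root of the equation $3(k-1)+1=k(k-2)$.
\end{notation}

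\begin{notation}
The median of three real numbers $l$, $p$, $u$ is denoted by $\med(l,p,u)$, and we set $\cut{p}=\med(-1,p,1)$. These operations are applied pointwise to functions.
\end{notation}

\begin{remark}\label{median-rmk}
The median is odd, and it is nonexpansive from $\R^3$, with the maximum norm, to $\R$. If $l\leq u$, then:
\begin{equation*}
\med(l,p,u)=\max\{l,\min\{p,u\}\}=\min\{u,\max\{p,l\}\}
\end{equation*}
is the point of $[l,u]$ nearest to $p$. In particular, it lies between $p$ and any given point of $[l,u]$. We also use the fact that suprema and infima of real valued nonexpansive functions are nonexpansive whenever they are finite.
\end{remark}

\subsection{Admissible Peaks}

\begin{definition}
A \emph{peak} of $y\in X[1]$ is a pair $(t,\sigma)\in L\times\{-1,1\}$ such that $\sigma y(t)=1$.
\end{definition}

Every element of $X$ attains its norm, so $y\in X[1]$ has a peak if and only if $y\in S_X$.

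\begin{definition}\label{admissible-def}
Let $k\geq 2$ and $x\in X[k]$. A pair $(t,\sigma)\in L\times\{-1,1\}$ is \emph{$k$-admissible for $x$} when:
\begin{equation}\label{admissible-eq}
(k-1)\|x\|-\sigma x(t)\leq k(k-2)\text{.}
\end{equation}
\end{definition}

\begin{remark}\label{norming-rmk}
If $\sigma x(t)=\|x\|$, then the left side of Inequality (\ref{admissible-eq}) is $(k-2)\|x\|$, so $(t,\sigma)$ is $k$-admissible for $x$.
\end{remark}

We now show that admissibility is exactly what the boundary condition on a retraction imposes.

\begin{theorem}\label{criterion-thm}
Let $k\geq 2$. The following are equivalent:
\begin{enumerate}
\item there is a $k$-Lipschitz retraction of $B_X$ onto $S_X$,
\item there is a nonexpansive map $Q:X[k]\rightarrow S_X$ such that, for all $x\in X[k]$, every peak of $Q(x)$ is $k$-admissible for $x$,
\item there is a nonexpansive map $Q:X[k]\rightarrow X[1]$ such that, for all $x\in X[k]$, the function $Q(x)$ has a peak which is $k$-admissible for $x$.
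\end{enumerate}
\end{theorem}

\begin{proof}
For $x\in X[k]$, set $\delta(x)=\left(1-\frac1k\right)(k-\|x\|)\geq 0$. Inequality (\ref{admissible-eq}) is equivalent to:
\begin{equation}\label{barrier-eq}
\frac{\sigma x(t)}{k}+\delta(x)\geq 1\text{.}
\end{equation}

Assume (1), and let $r$ be a $k$-Lipschitz retraction. The map $Q(x)=r(x/k)$ is nonexpansive from $X[k]$ to $S_X$, and $Q(s)=s/k$ whenever $\|s\|=k$. Let $x\in X[k]$ and let $(t,\sigma)$ be a peak of $Q(x)$. By Remark (\ref{norming-rmk}), we may assume that $\sigma x(t)<\|x\|$.

Choose $(t_0,\sigma_0)$ with $\sigma_0x(t_0)=\|x\|$. If $t_0=t$, then $\sigma_0=-\sigma$. Hence, whether or not $t_0=t$, Urysohn's lemma gives $h\in X[1]$ with $h(t_0)=\sigma_0$ and $h(t)=-\sigma$. Set $D=k-\|x\|$ and $s=x+Dh$. Then $\|s\|=k$ and $\|s-x\|=D$, so:
\begin{equation*}
1=\sigma Q(x)(t)\leq \sigma Q(s)(t)+D=\frac{\sigma x(t)-D}{k}+D=\frac{\sigma x(t)}{k}+\delta(x)\text{.}
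\end{equation*}
Thus (2) holds. Assertion (2) implies (3), because every element of $S_X$ has a peak.

Assume (3), and define, for $x\in X[k]$:
\begin{equation}\label{retraction-eq}
R(x)=\med\left(\frac{x}{k}-\delta(x),\;Q(x),\;\frac{x}{k}+\delta(x)\right)\text{.}
\end{equation}
The function $R(x)$ is continuous, and it lies pointwise between $Q(x)$ and $x/k$ by Remark (\ref{median-rmk}). Hence it vanishes at infinity and has norm at most $1$. For each $t\in L$, the two functions $x\mapsto x(t)/k\pm\delta(x)$ have Lipschitz constant at most $\frac1k+\left(1-\frac1k\right)=1$. So $R$ is nonexpansive.

If $\|x\|=k$, then $\delta(x)=0$ and $R(x)=x/k$. For an arbitrary $x\in X[k]$, let $(t,\sigma)$ be a peak of $Q(x)$ which is $k$-admissible for $x$. Since $\sigma x(t)/k-\delta(x)\leq 1$, Inequality (\ref{barrier-eq}) gives:
\begin{equation*}
\sigma R(x)(t)=\med\left(\frac{\sigma x(t)}{k}-\delta(x),\;1,\;\frac{\sigma x(t)}{k}+\delta(x)\right)=1\text{.}
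\end{equation*}
Therefore $R(x)\in S_X$, and $x\mapsto R(kx)$ is a $k$-Lipschitz retraction of $B_X$ onto $S_X$.
\end{proof}

\section{Peaking Maps}

Near the sphere, Remark (\ref{norming-rmk}) supplies admissible pairs. Near the origin, we need another source of peaks, at which the value of $\sigma x(t)$ is not too negative. This section provides it.

\subsection{The Classical Examples}

\begin{definition}\label{peaking-def}
A \emph{peaking map} on $X$ is a nonexpansive map $P:X\rightarrow X[1]$ such that, for all $x\in X$, the function $P(x)$ has a peak $(t,\sigma)$ with $\sigma x(t)\geq -1$.
\end{definition}

\begin{example}\label{sequence-example}
On $c_0$, and on $c$, set:
\begin{equation*}
P(x_0,x_1,x_2,\ldots)=\left(1,\cut{x_0},\cut{x_1},\ldots\right)\text{.}
\end{equation*}
This map is nonexpansive. Suppose that $P(x)$ has no peak as in Definition (\ref{peaking-def}). Since $P(x)_0=1$, we have $x_0<-1$. Hence $P(x)_1=-1$, which forces $x_1>1$. By induction, $(-1)^{n+1}x_n>1$ for all $n$, which is impossible for a convergent sequence. Thus $P$ is a peaking map.
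\end{example}

\begin{example}
On $C[0,1]$, let $P(x)$ take the value $1$ at $1$, the value $\cut{x(2^{-n})}$ at $2^{-n-1}$ for $n\in\N$, and the value $\cut{x(0)}$ at $0$, and let it be affine on each interval $[2^{-n-1},2^{-n}]$. The argument of Example (\ref{sequence-example}), applied to the sequence $(x(2^{-n}))_{n\in\N}$, shows that $P$ is a peaking map.
\end{example}

\subsection{Existence of Peaking Maps}

A general space may contain no nontrivial convergent sequence. We replace the sequence by a well-ordered family of compact sets.

\begin{definition}
A \emph{Stonean space} is a compact Hausdorff space in which the closure of every open set is open.
\end{definition}

\begin{lemma}\label{gap-lemma}
If $L$ is not Stonean, then there are disjoint open sets $U,V\subseteq L$ such that no $y\in X$ equals $1$ on $U$ and $-1$ on $V$.
\end{lemma}

\begin{proof}
If $L$ is not compact, take $U=L$ and $V=\emptyset$. Otherwise, let $U$ be an open set whose closure is not open, and let $V=L\setminus\overline U$. A point of $\overline U$ which is not interior to $\overline U$ belongs to $\overline V$, and a function equal to $1$ on $U$ and $-1$ on $V$ is discontinuous at that point.
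\end{proof}

\begin{theorem}\label{peaking-thm}
If $L$ is not Stonean, then $X$ admits a peaking map.
\end{theorem}

\begin{proof}
Let $U$ and $V$ be given by Lemma (\ref{gap-lemma}). Well-order $U\cup V$, and give $I=(U\cup V)\times\N$ the lexicographic order, which is a well-order. For $\alpha=(u,n)\in I$, write $\alpha+j=(u,n+j)$, and set $\sigma_\alpha=1$ if $u\in U$ and $\sigma_\alpha=-1$ if $u\in V$.

For each $u\in U\cup V$, we define compact sets $F_{(u,n)}$ and functions $\varphi_{(u,n)}$ by induction on $n$, starting from $F_{(u,0)}=\{u\}$. Given $F_\alpha$, Urysohn's lemma provides a continuous function $\varphi_\alpha:L\rightarrow[0,1]$ which equals $1$ on $F_\alpha$, and whose support is a compact subset of $U$ if $\sigma_\alpha=1$, and of $V$ if $\sigma_\alpha=-1$. We let $F_{\alpha+1}$ be this support. These choices are made once and for all.

Let $x\in X$ and $y=\cut{-x}\in X[1]$. For $\alpha\in I$, define the numbers:
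\begin{equation*}
m_\alpha=\min_{F_\alpha}\sigma_\alpha y\quad\text{and}\quad a_\alpha=\inf_{\beta<\alpha}m_\beta\text{,}
\end{equation*}
where $a_\alpha=1$ for the least element of $I$. They lie in $[-1,1]$, and $a_\alpha$ is nonincreasing in $\alpha$. Define also the continuous functions:
\begin{equation*}
b_\alpha=\min\{a_\alpha,2\varphi_\alpha-1\}\quad\text{and}\quad d_\alpha=\max\{b_\alpha-\sigma_\alpha y,0\}\text{.}
\end{equation*}

Outside $F_{\alpha+1}$, we have $b_\alpha=-1$, so $d_\alpha=0$. On $F_{\alpha+1}$, we have $b_\alpha\leq a_\alpha$ and $\sigma_\alpha y\geq m_{\alpha+1}\geq a_{\alpha+2}$. Hence $d_\alpha\in X$ and:
\begin{equation*}
\|d_\alpha\|\leq (a_\alpha-a_{\alpha+1})+(a_{\alpha+1}-a_{\alpha+2})\text{.}
\end{equation*}
The open intervals $(a_{\alpha+1},a_\alpha)$ are pairwise disjoint subsets of $[-1,1]$, and so $\sum_{\alpha\in I}\|d_\alpha\|\leq 4$. Consequently, the pointwise suprema:
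\begin{equation*}
d^+=\sup\{d_\alpha:\sigma_\alpha=1\}\quad\text{and}\quad d^-=\sup\{d_\alpha:\sigma_\alpha=-1\}\text{,}
\end{equation*}
taken to be $0$ for an empty family, are uniform limits of finite maxima, and belong to $X$. We set:
\begin{equation*}
P(x)=y+d^+-d^-\in X\text{.}
\end{equation*}

The function $d^+$ vanishes outside $U$, and $d^-$ vanishes outside $V$. Thus $P(x)=y$ outside $U\cup V$. If $t\in U$ and $\sigma=1$, or if $t\in V$ and $\sigma=-1$, then:
\begin{equation}\label{peaking-eq}
\sigma P(x)(t)=\max\left\{\sigma y(t),\;\sup\{b_\alpha(t):\sigma_\alpha=\sigma\}\right\}\text{.}
\end{equation}
Each of $y(t)$, $m_\alpha$, $a_\alpha$ and $b_\alpha(t)$ is a nonexpansive function of $x$ with values in $[-1,1]$. Hence $P$ is nonexpansive from $X$ to $X[1]$.

It remains to find the peak. If $m_\alpha=1$ for all $\alpha$, then $y=1$ on $U$ and $y=-1$ on $V$, contrary to the choice of $U$ and $V$. Let $\alpha$ be the least index with $m_\alpha<1$, so that $a_\alpha=1$, and choose $t\in F_\alpha$ with $\sigma_\alpha y(t)<1$. Then $b_\alpha(t)=1$, and $(t,\sigma_\alpha)$ is a peak of $P(x)$ by Equation (\ref{peaking-eq}). Finally, $\cut{-\sigma_\alpha x(t)}=\sigma_\alpha y(t)<1$ implies that $\sigma_\alpha x(t)>-1$.
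\end{proof}

\section{The Optimal Retraction Constant}

\subsection{The Lower Bound}

We now show that any nonexpansive map into the sphere has a peak with $\sigma x(t)$ close to $-1$ or smaller, at some $x$ of norm close to $3$. No assumption on $L$ is needed.

\begin{theorem}\label{lower-thm}
Every retraction of $B_X$ onto $S_X$ has Lipschitz constant at least $\kappa$.
\end{theorem}

\begin{proof}
Since $\kappa>4$, it suffices to prove that $k\geq\kappa$ whenever $k\geq 4$ and a $k$-Lipschitz retraction exists. Let $Q$ be given by Assertion (2) of Theorem (\ref{criterion-thm}), and let $\lambda\in(0,1)$.

The map $-\lambda Q$ is a strict contraction of $X[1]$, so there is $x_1\in X[1]$ with:
\begin{equation}\label{first-eq}
x_1=-\lambda Q(x_1)\text{.}
\end{equation}
Let $(t_1,\sigma_1)$ be a peak of $Q(x_1)$, and let:
\begin{equation*}
W=\{t\in L:\sigma_1Q(x_1)(t)>\lambda\}\text{.}
\end{equation*}
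The set $W$ is an open neighborhood of $t_1$, on which $\sigma_1x_1<0$. Choose a continuous function $\varphi:L\rightarrow[0,1]$ with compact support in $W$ and with $\varphi(t_1)=1$.

The map $x\mapsto\varphi\cdot(x_1-2\lambda\sigma_1)-\lambda(1-\varphi)Q(x)$ is $\lambda$-Lipschitz and sends $X[3]$ into $X[3\lambda]$. It therefore has a fixed point:
\begin{equation}\label{second-eq}
x_2=\varphi\cdot(x_1-2\lambda\sigma_1)-\lambda(1-\varphi)Q(x_2)\text{.}
\end{equation}
Since $x_2(t_1)=-3\lambda\sigma_1$, we have $\|x_2\|=3\lambda$. By Equations (\ref{first-eq}) and (\ref{second-eq}):
\begin{equation*}
x_2-x_1=-2\lambda\sigma_1\varphi-\lambda(1-\varphi)\left(Q(x_2)-Q(x_1)\right)\text{.}
\end{equation*}
As $Q$ takes values in $S_X$, we get $\|x_2-x_1\|\leq2\lambda$, and thus $\|Q(x_2)-Q(x_1)\|\leq 2\lambda$.

Let $(t,\sigma)$ be a peak of $Q(x_2)$. We claim that $\sigma x_2(t)\leq-\lambda$. If $t\notin W$, then $\varphi(t)=0$, and Equation (\ref{second-eq}) gives $\sigma x_2(t)=-\lambda$. If $t\in W$, then:
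\begin{equation*}
\sigma_1Q(x_2)(t)\geq\sigma_1Q(x_1)(t)-2\lambda>-\lambda>-1\text{,}
\end{equation*}
so $\sigma=\sigma_1$. Equation (\ref{second-eq}) then gives:
\begin{equation*}
\sigma x_2(t)=\varphi(t)\left(\sigma_1x_1(t)-2\lambda\right)-\lambda(1-\varphi(t))\leq-\lambda\text{,}
\end{equation*}
which proves the claim.

The peak $(t,\sigma)$ is $k$-admissible for $x_2$, so $3\lambda(k-1)+\lambda\leq k(k-2)$. Letting $\lambda$ tend to $1$, we obtain $k^2-5k+2\geq0$. Since $k\geq4$, this means that $k\geq\kappa$.
\end{proof}

\subsection{Optimal Retractions}

We can now prove our main theorem.

\begin{theorem}\label{main-thm}
Let $L$ be a nonempty locally compact Hausdorff space which is not Stonean. Then:
\begin{equation*}
k_0(C_0(L))=\frac{5+\sqrt{17}}{2}\text{,}
\end{equation*}
and there is a retraction of the unit ball of $C_0(L)$ onto its unit sphere with this Lipschitz constant.
\end{theorem}

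\begin{proof}
By Theorem (\ref{lower-thm}), it suffices to verify Assertion (3) of Theorem (\ref{criterion-thm}) for $k=\kappa$. Let $P$ be a peaking map, as given by Theorem (\ref{peaking-thm}), and set, for $x\in X[\kappa]$:
\begin{equation}\label{Q-eq}
Q(x)=\cut{\med\left(x-2,\;P(x),\;x+2\right)}\text{.}
\end{equation}
The median in this formula lies pointwise between $P(x)$ and $x$, so it vanishes at infinity. By Remark (\ref{median-rmk}), the map $Q$ is nonexpansive from $X[\kappa]$ to $X[1]$.

Suppose that $\|x\|\geq3$, and choose $(t,\sigma)$ with $\sigma x(t)=\|x\|$. Then $\sigma x(t)-2\geq1$, so $\sigma Q(x)(t)=1$. This peak is $\kappa$-admissible for $x$ by Remark (\ref{norming-rmk}).

Suppose instead that $\|x\|\leq3$, and let $(t,\sigma)$ be a peak of $P(x)$ with $\sigma x(t)\geq-1$. Then $\sigma x(t)-2\leq1\leq\sigma x(t)+2$, so $(t,\sigma)$ is also a peak of $Q(x)$. It is $\kappa$-admissible for $x$, because:
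\begin{equation*}
(\kappa-1)\|x\|-\sigma x(t)\leq3(\kappa-1)+1=\kappa(\kappa-2)\text{.}\qedhere
\end{equation*}
\end{proof}

\begin{example}
Example (\ref{sequence-example}), with Equations (\ref{retraction-eq}) and (\ref{Q-eq}), gives an optimal retraction for $c_0$ and for $c$ in closed form. For $\|x\|\leq1$, set $p_0=1$, $p_n=\cut{\kappa x_{n-1}}$ for $n\geq1$, and $\delta=(\kappa-1)(1-\|x\|)$. The retraction is:
\begin{equation*}
r(x)_n=\med\left(x_n-\delta,\;\cut{\med(\kappa x_n-2,\,p_n,\,\kappa x_n+2)},\;x_n+\delta\right)\text{.}
\end{equation*}
\end{example}

\section{Stonean Spaces}

In this section, $L$ is an infinite Stonean space, so that $X=C(L)$. The clopen sets form a base of $L$, and disjoint open sets have disjoint clopen closures. The indicator function of a set $A$ is denoted by $\ind{A}$.

\subsection{A Larger Lower Bound}

The contraction principle, as used in Theorem (\ref{lower-thm}), moves a function by almost $1$ against the sign of a peak. On a Stonean space, we can move it by almost $2$.

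\begin{lemma}\label{box-lemma}
Let $Q:X[k]\rightarrow S_X$ be nonexpansive, let $\rho\in(0,2)$, let $E\subseteq L$ be clopen, and let $z\in X$ satisfy $|z|+\rho\ind{E}\leq k$. There is $x\in X[k]$ such that:
\begin{enumerate}
\item $x-z$ takes values in $\{-\rho,0,\rho\}$ and vanishes outside $E$,
\item every peak $(t,\sigma)$ of $Q(x)$ with $t\in E$ satisfies $\sigma x(t)=\sigma z(t)-\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the pairs $(A,B)$ of disjoint clopen subsets of $E$ by inclusion in each coordinate, and set:
\begin{equation*}
x_{A,B}=z-\rho\ind{A}+\rho\ind{B}\in X[k]\text{.}
\end{equation*}
Call $(A,B)$ \emph{stable} when, for every pair $(A',B')\geq(A,B)$:
\begin{equation}\label{stable-eq}
Q(x_{A',B'})\geq-\frac\rho2\text{ on }A\quad\text{and}\quad Q(x_{A',B'})\leq\frac\rho2\text{ on }B\text{.}
\end{equation}

The pair $(\emptyset,\emptyset)$ is stable. Let $(A_i,B_i)_i$ be a chain of stable pairs. The open sets $\bigcup_iA_i$ and $\bigcup_iB_i$ are disjoint, so their closures $A$ and $B$ are disjoint clopen subsets of $E$. If $(A',B')\geq(A,B)$, then the inequalities in (\ref{stable-eq}) hold on each $A_i$ and each $B_i$ respectively, and hence on $A$ and $B$ by continuity of the function $Q(x_{A',B'})$. So $(A,B)$ is stable.

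By Zorn's lemma, there is a maximal stable pair $(A,B)$. Let $x=x_{A,B}$, which satisfies (1). Let $(t,1)$ be a peak of $Q(x)$ with $t\in E$. Then $t\notin B$, by (\ref{stable-eq}). Suppose that $t\notin A$, and choose a clopen neighborhood $W\subseteq E\setminus(A\cup B)$ of $t$ on which $Q(x)>\rho/2$. For each $(A',B')\geq(A\cup W,B)$, we have $\|x_{A',B'}-x\|\leq\rho$, and so $Q(x_{A',B'})\geq-\rho/2$ on $W$. Thus $(A\cup W,B)$ is stable, contrary to maximality.

Hence $t\in A$, that is, $x(t)=z(t)-\rho$. Exchanging the roles of $A$ and $B$ gives (2) for peaks of sign $-1$.
\end{proof}

\begin{theorem}\label{stonean-lower-thm}
If $L$ is an infinite Stonean space, then $k_0(C(L))\geq3+\sqrt5$.
\end{theorem}

\begin{proof}
Suppose that a $k$-Lipschitz retraction exists. Then $k>4$ by Theorem (\ref{lower-thm}). Let $Q$ be given by Assertion (2) of Theorem (\ref{criterion-thm}), and let $\rho\in(0,2)$.

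Apply Lemma (\ref{box-lemma}) with $z=0$ and $E=L$. We obtain a function $x_1$ with values in $\{-\rho,0,\rho\}$, and a peak $(t_1,\sigma_1)$ of $Q(x_1)$ with $\sigma_1x_1(t_1)=-\rho$. Let $W$ be a clopen neighborhood of $t_1$ on which:
\begin{equation*}
\sigma_1x_1=-\rho\quad\text{and}\quad\sigma_1Q(x_1)>\rho-1\text{.}
\end{equation*}

Apply Lemma (\ref{box-lemma}) again, with $z=x_1-\sigma_1\rho\ind{W}$ and $E=L\setminus W$; this is allowed since $|z|+\rho\ind{E}\leq2\rho<k$. The resulting function $x_2$ satisfies $\|x_2-x_1\|=\rho$ and $\|x_2\|=2\rho$.

Let $(t,\sigma)$ be a peak of $Q(x_2)$. If $t\in W$, then $\sigma_1Q(x_2)(t)>-1$, so $\sigma=\sigma_1$ and $\sigma x_2(t)=-2\rho$. If $t\notin W$, then $\sigma x_2(t)=\sigma x_1(t)-\rho\leq0$. In both cases, admissibility gives $2\rho(k-1)\leq k(k-2)$. Letting $\rho$ tend to $2$, we obtain $k^2-6k+4\geq0$, and so $k\geq3+\sqrt5$.
\end{proof}

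\subsection{An Upper Bound}

By Theorem (\ref{stonean-lower-thm}) and the proof of Theorem (\ref{main-thm}), no peaking map exists on $X$. We use instead a map whose values have peaks of both signs.

\begin{lemma}\label{two-peaks-lemma}
There is a nonexpansive map $P:X\rightarrow X[1]$ such that, for all $x\in X$, the function $P(x)$ takes the value $1$ at some point, and takes the value $-1$ at some point $t$ with $x(t)<4+\min_Lx$.
\end{lemma}

\begin{proof}
Since $L$ is infinite and has a clopen base, it contains pairwise disjoint nonempty clopen sets $K_n$, $n\in\N$. Replacing $K_0$ by the complement of the closure of $\bigcup_{n\geq1}K_n$, we may assume that their union is dense.

For each bounded sequence $p$, there is a unique $J(p)\in X$ which equals $p_n$ on $K_n$ for all $n$, and $J$ is a linear isometry from $\ell^\infty$ into $X$. Indeed, if $p$ takes finitely many values $v$, then the closures of the sets $\bigcup\{K_n:p_n=v\}$ form a finite clopen partition of $L$, which defines $J(p)$. The general case follows by uniform approximation.

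For $x\in X$, set $m_n=\min_{K_n}x$ and $m=\min_Lx$. By density, $m=\inf_nm_n$. Define $P(x)=J(p)$, where:
\begin{equation*}
p_0=-1\quad\text{and}\quad p_{n+1}=\cut{1-\frac{m_n-m}{2}}\text{ for }n\in\N\text{.}
\end{equation*}
Each $p_n$ is a nonexpansive function of $x$, so $P$ is nonexpansive. Since $\sup_np_n=1$ and $L$ is compact, $P(x)$ takes the value $1$.

Let $n$ be the least index with $m_n<m+4$. Either $n=0$ or $m_{n-1}-m\geq4$, and in both cases $p_n=-1$. A point $t\in K_n$ with $x(t)=m_n$ has the required properties.
\end{proof}

\begin{theorem}\label{stonean-upper-thm}
If $L$ is an infinite Stonean space, then $k_0(C(L))\leq3+\sqrt6$.
\end{theorem}

\begin{proof}
Let $k=3+\sqrt6$ and $a=\frac{1}{k-2}\in(0,1)$. We have:
\begin{equation}\label{balance-eq}
(k-1)(4-a)+2+a=(k-2)(4+a)+4=4k-3=k(k-2)\text{.}
\end{equation}
With $P$ given by Lemma (\ref{two-peaks-lemma}), define a nonexpansive map from $X[k]$ to $X[1]$ by:
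\begin{equation*}
Q(x)=\cut{\med\left(x-3+a,\;P(x),\;x+3+a\right)}\text{.}
\end{equation*}
By Remark (\ref{median-rmk}):
\begin{itemize}
\item $Q(x)(t)=1$ if $x(t)\geq4-a$, or if $P(x)(t)=1$ and $x(t)\geq-2-a$,
\item $Q(x)(t)=-1$ if $x(t)\leq-4-a$, or if $P(x)(t)=-1$ and $x(t)\leq2-a$.
\end{itemize}

We check Assertion (3) of Theorem (\ref{criterion-thm}). Let $x\in X[k]$ and $m=\min_Lx$. If $\|x\|=\max_Lx\geq4-a$, or if $\|x\|=-m\geq4+a$, then $Q(x)$ has a peak $(t,\sigma)$ with $\sigma x(t)=\|x\|$, which is admissible by Remark (\ref{norming-rmk}). We may thus assume that:
\begin{equation}\label{alternative-eq}
\|x\|<4-a\quad\text{or}\quad4-a\leq\|x\|=-m<4+a\text{.}
\end{equation}

Suppose that $m\geq-2-a$. Since $2+a<4-a$, the first alternative in (\ref{alternative-eq}) holds. Choose $t$ with $P(x)(t)=1$. Then $(t,1)$ is a peak of $Q(x)$, and:
\begin{equation*}
(k-1)\|x\|-x(t)\leq(k-1)(4-a)+2+a=k(k-2)\text{.}
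\end{equation*}

Suppose now that $m<-2-a$. Choose $t$ with $P(x)(t)=-1$ and $x(t)<m+4$. Since $m+4<2-a$, the pair $(t,-1)$ is a peak of $Q(x)$. Under the first alternative in (\ref{alternative-eq}), we have:
\begin{equation*}
(k-1)\|x\|+x(t)<(k-1)(4-a)+2-a\text{,}
\end{equation*}
and under the second:
\begin{equation*}
(k-1)\|x\|+x(t)<(k-2)\|x\|+4<(k-2)(4+a)+4\text{.}
\end{equation*}
By Equation (\ref{balance-eq}), this peak is $k$-admissible for $x$ in either case.
\end{proof}

We do not claim that either of the bounds $3+\sqrt5$ and $3+\sqrt6$ is sharp.

\section{Comparison}

\subsection{Classical Spaces}

\begin{corollary}
The optimal retraction constant equals $\frac{5+\sqrt{17}}{2}$ for each of the following real Banach spaces:
\begin{enumerate}
\item $C_0(L)$ for every noncompact $L$, in particular $c_0$, $C_0(\R^n)$ for $n\geq1$, and the continuous functions on $[0,1]$ which vanish at $0$,
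\item $C(K)$ for every infinite compact metric space $K$, in particular $c$ and $C[0,1]$,
\item $\ell^\infty/c_0$, and the bounded continuous functions on $\R$.
\end{enumerate}
It lies in $[3+\sqrt5,3+\sqrt6]$ for $\ell^\infty$ and $L^\infty[0,1]$.
\end{corollary}

\begin{proof}
We use standard facts from \cite{GJ60}. An infinite compact metric space is not extremally disconnected, and neither are $\beta\N\setminus\N$ and $\beta\R$. So Theorem (\ref{main-thm}) applies to all the spaces in our list. The spaces $\ell^\infty$ and $L^\infty[0,1]$ are order complete, so they are of the form $C(L)$ with $L$ Stonean, and Theorems (\ref{stonean-lower-thm}) and (\ref{stonean-upper-thm}) apply.
\end{proof}

\subsection{Injective Spaces}

A Banach space is \emph{$1$-injective} when it is the range of a linear projection of norm one in every Banach space which contains it. By the theorem of Goodner, Nachbin and Kelley \cite{Kelley52}, the real $1$-injective spaces are exactly those linearly isometric to $C(K)$ for some Stonean space $K$. The Banach--Stone theorem then shows that $C_0(L)$ is $1$-injective if and only if $L$ is Stonean. Since $\kappa<3+\sqrt5$, Theorems (\ref{main-thm}) and (\ref{stonean-lower-thm}) give the following characterization.

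\begin{corollary}
Let $L$ be an infinite locally compact Hausdorff space. Then $C_0(L)$ is $1$-injective if and only if $k_0(C_0(L))>\frac{5+\sqrt{17}}{2}$.
\end{corollary}

\begin{corollary}
The optimal retraction constant is not preserved by linear isomorphisms, nor by passing to the bidual.
\end{corollary}

\begin{proof}
Let $p\in\beta\N\setminus\N$. The space $\beta\N\setminus\{p\}$ is not compact, so $k_0(C_0(\beta\N\setminus\{p\}))=\kappa$. Now $C_0(\beta\N\setminus\{p\})$ is a closed hyperplane of $\ell^\infty$, and hence is isomorphic to $\ell^\infty$, while $k_0(\ell^\infty)\geq3+\sqrt5$. Likewise, $k_0(c_0)=\kappa<k_0(\ell^\infty)$, and $\ell^\infty$ is the bidual of $c_0$.
\end{proof}

\end{document}
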